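\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}

\title{An exchange argument for maps of finite type between $\ell^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an amenable group and let $V,V'$ be finite dimensional vector
spaces. A theorem of Gournay says that an injective linear map of finite type
$\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')$ can exist only if $\dim V\leq\dim V'$.
We deduce this directly from von Neumann's definition of amenability. The
columns of the map are exchanged, one at a time, for Dirac masses. This injects
$\dim V$ copies of $\Gamma$ into $\dim V'$ copies by finitely many translations,
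and the invariant measure gives the inequality. Neither F{\o}lner's theorem nor
any other theorem on amenable groups is used.
\end{abstract}

\section{Introduction}\label{intro}

Let $\Gamma$ be a discrete group, $V$ a finite dimensional real or complex vector
space, and $1\leq p\leq\infty$. The group acts on $\ell^p(\Gamma;V)$ by
$(\gamma z)(\gamma')=z(\gamma^{-1}\gamma')$. When $p=2$, von Neumann dimension
recovers $\dim V$ from this representation, and Gromov \cite[p.~353]{Gro} asked
whether the representation determines $\dim V$ for other exponents as well.
Gournay \cite{Gou} gave an answer for amenable groups and maps of finite type
(see \cite{Gou2} and \cite{Hay} for later developments).

Recall that $\Gamma$ is \emph{amenable} \cite{vN} if there is a finitely additive
probability measure $\mu$, defined on all subsets of $\Gamma$, with
$\mu(A\gamma)=\mu(A)$ for all $A\subset\Gamma$ and $\gamma\in\Gamma$. (The side is
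immaterial, as $A\mapsto A^{-1}$ exchanges left and right.) A map
$f:\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')$ is of \emph{finite type} if, for some
finite set $D\subset\Gamma$ and some continuous $g:V^D\to V'$,
\begin{equation}\label{ft}
f(z)(\gamma)=g\big((z(\gamma\delta))_{\delta\in D}\big)
\qquad\text{for all $z$ and $\gamma$.}
\end{equation}

\begin{teo}[{\cite[Theorem 1.1]{Gou}}]\label{t1}
Suppose that $\Gamma$ is amenable, that $V$ and $V'$ are finite dimensional, and
that $1\leq p\leq\infty$. If some $\Gamma$-equivariant linear map of finite type
$f:\ell^p(\Gamma;V)\to\ell^p(\Gamma;V')$ is injective, then $\dim V\leq\dim V'$.
\end{teo}

The proof in \cite{Gou} constructs an $\ell^p$ dimension from widths of balls
along F{\o}lner sets. Its monotonicity is stated there for $p<\infty$ and maps
with closed image. Neither restriction appears below.

The simplest earlier argument that we know comes from the study of group rings.
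It goes back to Tamari \cite{Tam}; see also \cite{CSC}, Kielak's appendix to
\cite{Bar}, and \cite[Proposition A]{KL}. It has two parts. Counting unknowns and
equations gives
\begin{equation}\label{count}
|\Omega|\dim V\leq|\Omega D^{-1}|\dim V'
\qquad\text{for all finite }\Omega\subset\Gamma .
\end{equation}
F{\o}lner's theorem \cite{Fol} then supplies nonempty sets with
$|\Omega D^{-1}|/|\Omega|$ arbitrarily close to $1$. Nearly all the work lies in
this second part. To pass from $\mu$ to finite sets one uses either weak-$*$
approximation, Hahn--Banach separation and a decomposition into level sets
\cite{Nam}, or an expansion estimate, the marriage theorem and compactness
\cite{CGH}.

The proof given here never makes that passage. The dimension count and
F{\o}lner's theorem are together replaced by one remark: if a sum of vectors lies
outside a subspace, then so does one of its terms. Applied to each column of $f$
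in turn, this remark produces a piecewise translation to which $\mu$ applies
directly. The saving is thus in the complete deduction from the definition of
amenability. If F{\o}lner's condition is granted from the start, Tamari's count
takes two lines, and we do not claim to shorten those.

The ingredients have well-known antecedents. The link between linear independence
and distinct representatives (lemma \ref{exch}) is classical: see \cite{Edm} for
finite matrices, \cite{Hal} for infinite families of finite sets, and \cite{Joo}
for a matroid proof of a related statement on infinite linear systems. We prove
it by the exchange step of Steinitz, in the spirit of Rado's proof of the
marriage theorem \cite{Rad}. The computation with $\mu$ is the usual one that
rules out paradoxical decompositions. In a nearby setting, Elek \cite{Ele}
obtains paradoxical decompositions of algebras from a linear marriage lemma. Our
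contribution is only to apply the exchange to the columns of $f$, and so to
bypass F{\o}lner sets.

\section{Definition and properties of matchings}\label{sdef}

Let $f$ be a linear map as in \eqref{ft}, and put $n=\dim V$, $m=\dim V'$. After
a choice of bases, elements of $\ell^p(\Gamma;V)$ and $\ell^p(\Gamma;V')$ are
scalar functions on
\[
X=\Gamma\times\{1,\dots,n\}\qquad\text{and}\qquad Y=\Gamma\times\{1,\dots,m\}
\]
respectively. The Dirac mass at a point $x$ is written $e_x$.

\begin{defi}
A \emph{$D$-matching} is an injection $\varphi:X\to Y$ such that
$\varphi(\gamma,i)\in\gamma D^{-1}\times\{1,\dots,m\}$ for all $(\gamma,i)\in X$.
\end{defi}

Two properties will be needed.
\begin{enumerate}\renewcommand{\labelenumi}{P\arabic{enumi}}
\item (Existence) If $f$ is injective, then there is a $D$-matching.
\item (Monotonicity) If $\Gamma$ is amenable and there is a $D$-matching, then
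$n\leq m$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{t1}]
Apply P2 to the matching given by P1.
\end{proof}

\section{Proof of properties P1 and P2}\label{sproof}

\begin{lem}\label{exch}
Let $(v_x)_{x\in X}$ be a linearly independent family of finitely supported
functions on $Y$. Then there is an injection $\varphi:X\to Y$ such that
$v_x(\varphi(x))\neq0$ for all $x$.
\end{lem}

\begin{proof}
Well-order $X$. We replace each $v_x$ in turn by a Dirac mass $e_{\varphi(x)}$,
keeping the family independent after every replacement.

When the turn of $x$ comes, the family consists of the $e_{\varphi(x')}$ for
$x'<x$ and the $v_{x'}$ for $x'\geq x$. It is independent: a linear relation has
finitely many terms, so it would already have held just after the last
replacement it involves (or at the start, if it involves none). Hence $v_x$ lies
outside the span $W$ of the other members. Since $v_x$ is the finite sum
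$\sum_y v_x(y)e_y$, some $e_y$ with $v_x(y)\neq0$ also lies outside $W$. Put
$\varphi(x)=y$. Replacing $v_x$ by $e_y$ keeps the family independent, and
$\varphi(x)\neq\varphi(x')$ for $x'<x$ because $e_{\varphi(x')}\in W$.
\end{proof}

\begin{proof}[Proof of P1]
The $e_x$ belong to $\ell^p$ and are independent, so the $v_x=f(e_x)$ are
independent. As $f(0)=0$, we have $g(0)=0$. By \eqref{ft}, $v_{(\gamma,i)}$ is
therefore supported in the finite set $\gamma D^{-1}\times\{1,\dots,m\}$, and the
injection of lemma \ref{exch} is a $D$-matching.
\end{proof}

\begin{proof}[Proof of P2]
For $1\leq i\leq n$, $1\leq j\leq m$ and $\delta\in D$, let
\[
A_{i,j,\delta}=\{\gamma\in\Gamma \mid \varphi(\gamma,i)=(\gamma\delta^{-1},j)\}.
\]
For fixed $i$, these sets partition $\Gamma$. For fixed $j$, the translates
$A_{i,j,\delta}\,\delta^{-1}$ are pairwise disjoint, because $\varphi$ is
injective. Thus
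\[
n=\sum_{i,j,\delta}\mu(A_{i,j,\delta})
 =\sum_{i,j,\delta}\mu(A_{i,j,\delta}\,\delta^{-1})\leq m. \qedhere
\]
\end{proof}

\section{Further remarks and a special case}\label{sfurther}

The proof is now complete. It used injectivity only on finitely supported
functions, and it works over any field. Equivariance played no role: the rule $g$
may vary with $\gamma$, provided $D$ stays fixed.

Property P2 is also immediate if amenability is defined by F{\o}lner sets.
Indeed, a $D$-matching injects $\Omega\times\{1,\dots,n\}$ into
$\Omega D^{-1}\times\{1,\dots,m\}$, which gives \eqref{count}.

Finally, P1 holds for every group. An injective map with $n>m$ thus yields a
paradoxical decomposition whose translations are read off from $D$. Such maps do
exist, so amenability cannot be omitted from theorem \ref{t1}.

\begin{ex}
Let $\Gamma$ be free on $a,b$, and define
$f:\ell^1(\Gamma;\mathbb{R}^2)\to\ell^1(\Gamma;\mathbb{R})$ by
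\[
f(z)(\gamma)=z_1(\gamma)-z_1(\gamma a^{-1})+z_2(\gamma)-z_2(\gamma b^{-1}).
\]
Regard $(\gamma,1)$ and $(\gamma,2)$ as the edges of the Cayley tree going from
$\gamma$ to $\gamma a$ and to $\gamma b$. Then $f(z)$ is the divergence of $z$.
Remove an edge and sum $f(z)$ over the component containing its initial vertex.
By absolute convergence all other edges cancel, and what remains is the value of
$z$ on the removed edge. So $f$ is injective. A matching, with
$D=\{1,a^{-1},b^{-1}\}$, is obtained by sending each edge to its endpoint farther
from the identity. This is the familiar paradoxical decomposition of the free
group.
\end{ex}

\end{document}
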